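\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\Hy}{\mathscr H}
\newcommand{\B}{\mathfrak B}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks[4]

\begin{document}
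\title{Positivity of dual canonical bases of $q$-Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dual canonical basis of the $q$-Brauer algebra $\B_n(q,q^m)$, constructed by Cui and Shen, has positive structure constants after a change of signs if and only if $m\leq 0$ or $m\geq n-2$. In these ranges the structure constants are also unimodal. In particular, the algebra in the $\imath$Schur duality of type AII has a positive Kazhdan--Lusztig-type basis in every rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kazhdan--Lusztig basis of the Hecke algebra of a Weyl group \cite{KL79} is realized by intersection cohomology complexes. By the decomposition theorem and the relative hard Lefschetz theorem \cite{BBD82}, its structure constants lie in the cone
\[
\cU=\sum_{a\geq1}\N\cdot[a]\subset\N[q,q^{-1}],\qquad [a]=\frac{q^a-q^{-a}}{q-q^{-1}}.
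\]
That is, they are positive and symmetric, and their even and odd parts are unimodal.

The $q$-Brauer algebra $\B_n(q,z)$ of Molev and Wenzl \cite{M03,We12} is a deformation of the Brauer algebra which contains the Hecke algebra of $\Sy_n$. Nguyen \cite{N14} gave it a standard basis $\{H_d\}$ indexed by Brauer diagrams. Cui and Shen \cite{CS24} constructed a bar involution and two bar-invariant bases, the canonical basis $\{C_d\}$ and the dual canonical basis $\{C_d^*\}$. They also put $\B_n(q,q^m)$ and $\B_n(-q^{-1},q^{2m})$ in duality with the $\imath$quantum groups of types AI and AII. Their theorems give the existence and uniqueness of the two bases. Positivity is raised there as a conjecture for the canonical basis, and is checked for $n\leq3$.

The dualities have since been extended to quantum supersymmetric pairs \cite{SW24} and to module categories \cite{SSS25}. On the other side of the duality of type AI, Shen \cite{S26} has proved positivity of the $\imath$canonical basis. He uses a Howe duality with a quantum group of type $D$ (cf. \cite{ST19}) and Webster's categorification \cite{W15}. We know of no published positivity theorem for the multiplication in either basis of the $q$-Brauer algebra for general $n$.

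In this paper we settle the positivity problem for the dual canonical basis at every specialization $z=q^m$, $m\in\Z$. Put $b_d=(-1)^{\ell(d)}C_d^*$. Suppose that $d,d',d''$ have $k$, $l$ and $k+l-r$ horizontal edges in each row, and let $\gamma(q,z)$ be the coefficient of $b_{d''}$ in $b_db_{d'}$. We prove in Theorems \ref{thm:neg} and \ref{thm:pos} that
\[
\gamma(q,q^m)\in\cU\quad\text{if }m\geq n-k-l,\qquad\qquad
(-1)^r\gamma(q,q^m)\in\cU\quad\text{if }m\leq0.
\]
It follows that $\{b_d\}$ is a positive basis of the algebra $\B_n(q,q^m)$ of type AI exactly when $m\geq n-2$. For $0<m<n-2$ no change of signs makes it positive (Theorem \ref{thm:main}). In the algebra $\B_n(-q^{-1},q^{2m})$ of type AII, the basis $\{C_d^*\}$ is the one which contains the usual Kazhdan--Lusztig basis. There it is positive as it stands, for all $m$ and $n$ (Theorem \ref{thm:AII}).

We first realize $b_d$ by an intersection cohomology complex with coefficients in a quadratic local system, following the method of Lusztig--Vogan and Mars--Springer \cite{LV83,MS98}. The Hecke modules involved are close to the modules on fixed-point-free involutions in \cite{RV13,Ma16}. The main difficulty is the parameter $z$, which does not occur in this geometry. We represent the closed loops in a product by regular representations of the four subspace quiver, and $|m|$ then enters as the rank of a vector bundle. This step uses an analogue of Jaeger's composition product \cite{J89}. It is guided by the geometric construction of Markov traces in \cite{WW11} and by Lusztig's work on affine quivers \cite{Lu92}. The sharp bound on $m$ comes from a Fourier transform and a vanishing lemma.

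The conjecture in \cite{CS24} is worded for $\{C_d\}$. All our results concern $\{C_d^*\}$, and we assert nothing about the structure constants of $\{C_d\}$.

The paper is organized as follows. In \S\ref{sec:alg} we recall the $q$-Brauer algebra and compute products on tensor spaces. In \S\ref{sec:geo} we realize the dual canonical basis geometrically, and in \S\ref{sec:mult} we give a formula for the multiplication. Positivity for $m\leq0$ is proved in \S\ref{sec:AII}. The range $m\geq n-2$ and its sharpness are treated in \S\ref{sec:AI}.

\section{$q$-Brauer algebras}\label{sec:alg}

\subsection{The dual canonical basis}
Let $\Hy_n$ be the Hecke algebra of $\Sy_n$ over $\Q(q)$. Its generators $H_1,\dots,H_{n-1}$ satisfy the braid relations and $(H_i-q)(H_i+q^{-1})=0$. We write $h\mapsto h^{+a}$ for the shift $H_i\mapsto H_{i+2a}$, and put $\sigma=H_2H_3H_1^{-1}H_2^{-1}$.

\begin{definition}{\rm(\cite{We12})}
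For $n\geq2$, the $\Q(q,z)$-algebra $\B_n(q,z)$ is generated by $\Hy_n$ and an element $e$, with relations
\begin{gather*}
e^2=\frac{z-z^{-1}}{q-q^{-1}}e,\qquad H_1e=eH_1=qe,\qquad eH_2e=ze,\\
H_ie=eH_i\quad(i>2),\qquad \sigma e\sigma e=e\sigma e=e\sigma e\sigma .
\end{gather*}
\end{definition}

Set $e_{(0)}=1$ and $e_{(k+1)}=e\sigma\sigma^{+1}\cdots\sigma^{+(k-1)}e_{(k)}$. By \cite[Lemma 2.5]{CS24},
\begin{equation}\label{eq:rel}
\begin{gathered}
H_{2i-1}e_{(k)}=qe_{(k)}=e_{(k)}H_{2i-1}\quad(i\leq k),\qquad H_ie_{(k)}=e_{(k)}H_i\quad(i>2k),\\
(H_{2i-1}-H_{2i+1})H_{2i}e_{(k)}=0=e_{(k)}H_{2i}(H_{2i-1}-H_{2i+1})\quad(i<k).
\end{gathered}
\end{equation}

Let $I_{k,n}$ be the set of Brauer diagrams with top row $1,\dots,n$, bottom row $1',\dots,n'$ and $k$ horizontal edges in each row. We also write $e_{(k)}$ for the diagram which joins $2i-1$ to $2i$ in both rows for $i\leq k$, and joins $i$ to $i'$ for $i>2k$. The length $\ell(d)$ is the minimum of $\ell(w_1)+\ell(w_2)$ over all expressions $d=w_1e_{(k)}w_2$. The standard basis of $\B_n(q,z)$ consists of the elements $H_d=H_{w_1}e_{(k)}H_{w_2}$, for a particular minimal expression of each $d$ \cite[Theorem 3.13]{N14}.

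The bar involution is the ring automorphism which inverts $q$, $z$ and $H_i$ and fixes every $e_{(k)}$. By \cite[Theorem 3.11]{CS24}, for $d\in I_{k,n}$ there is a unique bar-invariant element
\[
C_d^*\in H_d+\sum_{d'\in I_{k,n},\ \ell(d')<\ell(d)}q\Z[q]\,H_{d'}.
\]
We put
\[
b_d=(-1)^{\ell(d)}C_d^*,\qquad b_db_{d'}=\sum_{d''}\gamma_{d,d'}^{d''}(q,z)\,b_{d''}.
\]
For example $b_{s_i}=q-H_i$. Every $\gamma_{d,d'}^{d''}$ is bar-invariant.

Let $\B^k$ be the $\Q(q)$-span of $\{H_d\mid d\in I_{k,n}\}$. Let $\mathfrak K_r$ be the quotient of $\Hy_{2r}$ by the sum of the left ideal generated by all $H_{2i-1}-q$ and $(H_{2i-1}-H_{2i+1})H_{2i}$, and the right ideal generated by the reversed elements.

\begin{lemma}\label{lem:pres}
$(1)$ $\B^k$ is the $\Hy_n$-bimodule with generator $e_{(k)}$ and defining relations \eqref{eq:rel}.

$(2)$ The dimension of $\mathfrak K_r$ is at most the number of partitions of $r$.
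\end{lemma}
\begin{proof}
Both presentations define finitely generated $\Q[q,q^{-1}]$-modules, so their generic ranks are bounded by their dimensions at $q=1$. At $q=1$ the relations \eqref{eq:rel} say that the generator is fixed by the stabilizer of the diagram $e_{(k)}$ in $\Sy_n\times\Sy_n$. So the presented bimodule has dimension at most $|I_{k,n}|$. It maps onto $\Hy_ne_{(k)}\Hy_n\supseteq\B^k$, which gives (1). In (2), a basis at $q=1$ is indexed by the $\Sy_{2r}$-orbits on pairs of perfect matchings, hence by the partitions of $r$.
\end{proof}

\subsection{Tensor spaces}
For a finite interval $I\subset\Z$, let $\V_I$ have basis $\{v_i\mid i\in I\}$. We let $H_j$ act from the left on the factors $j,j+1$ of a tensor power of $\V_I$, by
\[
v_a\otimes v_b\mapsto
\begin{cases}
qv_a\otimes v_a&\text{if }a=b,\\
v_b\otimes v_a&\text{if }a>b,\\
v_b\otimes v_a+(q-q^{-1})v_a\otimes v_b&\text{if }a<b.
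\end{cases}
\]
Given weights $x_i$ $(i\in I)$, define operators on the tensor algebra by
\[
\iota(w)=\sum_{i\in I}x_i\,v_i\otimes v_i\otimes w,\qquad \ve(v_a\otimes v_b\otimes w)=\delta_{a,b}\,w.
\]
Then $\iota h=h^{+1}\iota$, $h\ve=\ve h^{+1}$, $H_1\iota=q\iota$ and $\ve H_1=q\ve$.

We call the weights \emph{special} if $x_i=q^{m+1-2i}$ for some $m\in\Z$. If $I=(a,b]$, their \emph{ends} are $z_0=q^{m-2a}$ and $z_1=q^{m-2b}$, and their power sums are
\begin{equation}\label{eq:power}
p_s(x)=\frac{z_0^s-z_1^s}{q^s-q^{-s}}.
\end{equation}
For $I=(0,m]$, the relations of $\B_n(q,z)$ hold with $e=\iota\ve$ and $z=q^m$, and $e\sigma e$ acts as $\iota^2\ve^2$. This is \cite[Proposition 4.4]{CS24} and its proof. (The action there is on the right, but the algebra has an anti-involution fixing the generators and $e_{(2)}$.) Rescaling $\iota$, we get for all special weights
\begin{equation}\label{eq:local}
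\ve\iota=\frac{z_0-z_1}{q-q^{-1}},\qquad \ve H_2\iota=z_0,\qquad \ve\sigma\iota=\iota\ve.
\end{equation}
By induction $\ve\sigma\sigma^{+1}\cdots\sigma^{+(j-1)}\iota^j=\iota^j\ve$, so $e_{(j)}$ acts as $\iota^j\ve^j$. Thus $\bigoplus_j\B^j$ acts on $\V_I^{\otimes n}$ by $he_{(j)}h'\mapsto h\iota^j\ve^jh'$. This linear map is injective when $|I|\geq n$. Indeed, at $q=1$ the $H_d$ become the classical Brauer operators, which are seen to be independent by giving the $n$ edges distinct labels.

From now on we fix $0\leq k,l\leq n/2$. For $0\leq r\leq\min(k,l)$ we write $k'=k-r$ and $l'=l-r$. Let $\beta=\beta_{k',l'}$ be the permutation with $i\mapsto i+2k'$ for $i\leq2l'$ and $i\mapsto i-2l'$ for $2l'<i\leq2k'+2l'$.

Call $w\in\Sy_{n-2r}$ \emph{transversal} if $w\{1,\dots,2l'\}$ is disjoint from $\{1,\dots,2k'\}$. In that case
\begin{equation}\label{eq:transv}
H_w=h_1^{+k'}H_\beta\,h_2^{+l'}\qquad\text{for some }h_1\in\Hy_{n-2k},\ h_2\in\Hy_{n-2l}.
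\end{equation}
To see this, factor $w$ along its parabolic double coset, whose shortest element is $\beta$, and move the factors in $\Hy_{2k'}$ and $\Hy_{2l'}$ through $H_\beta$.

\begin{lemma}\label{lem:normal}
$(1)$ For $h\in\Hy_{n-2r}$ there is a unique polynomial $P_r(h;z_0,z_1)$ with coefficients in $\bigoplus_j\B^j$ which acts as $\iota^k\ve^{k'}h\,\iota^{l'}\ve^l$ for all special weights. Its $\B^j$-component is homogeneous of degree $k+l-r-j$, and vanishes for $j<\max(k,l)$.

$(2)$ Put $\pi_r(h)=P_r(h;0,0)$. If $w$ is transversal, then $\pi_r(H_w)=h_1^{+k}e_{(k+l-r)}h_2^{+l}$ in the notation of \eqref{eq:transv}. Otherwise $\pi_r(H_w)=0$.

$(3)$ In $\B_n(q,z)$ we have $e_{(k)}he_{(l)}=P_0(h;z,z^{-1})$.
\end{lemma}
\begin{proof}
(1) The double cosets of $\Sy_2\times\Sy_{a-2}$ in $\Sy_a$ are represented by $1$, $s_2$ and $\beta_{1,1}$, as far as these are defined. The element $H_{\beta_{1,1}}-\sigma$ is supported on the first two. By \eqref{eq:local}, each $\ve h\iota$ is therefore a sum of terms $h'\iota\ve h''$ and of Hecke algebra elements multiplied by $z_0$ or $z_1$. We use this to move every $\iota$ to the left of every $\ve$. Each lost pair $\iota,\ve$ contributes one factor $z_0$ or $z_1$. Uniqueness follows from the injectivity above, since the ends of the intervals with $|I|\geq n$ are Zariski dense.

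(2) We compute modulo terms of positive degree. Then $\ve H_{\beta_{1,1}}\iota\equiv\iota\ve$. We have $H_{\beta_{1,b}}=H_{\beta_{1,1}}H_{\beta_{1,b-1}}^{+1}$ and $H_{\beta_{a,b}}=H_{\beta_{a-1,b}}^{+1}H_{\beta_{1,b}}$. By induction $\ve^aH_{\beta_{a,b}}\iota^b\equiv\iota^b\ve^a$, which settles the transversal case. If $w$ is not transversal, the shortest element of its double coset lies in $\Sy_a$ for some $a$ with $2\max(k',l')\leq a<2k'+2l'$. After moving factors in $\Hy_{n-2k}$ and $\Hy_{n-2l}$ outside, we are left with $\ve^{k'}h\iota^{l'}$ for some $h\in\Hy_a$. This operator acts on only $a-2l'<2k'$ tensor factors, so its normal form has no term containing $\ve^{k'}$.

(3) The expansion of $e_{(k)}he_{(l)}$ in the standard basis is a consequence of the defining relations, so it holds on $\V_{(0,m]}^{\otimes n}$ for almost all $m$. Hence the two sides agree at $z=q^m$ for infinitely many $m$.
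\end{proof}

Let $d\in I_{k,n}$, $d'\in I_{l,n}$ and $d''\in I_{k+l-r,n}$. The lemma shows that $\gamma_{d,d'}^{d''}$ vanishes unless $0\leq r\leq\min(k,l)$, and that
\begin{equation}\label{eq:parity}
\gamma_{d,d'}^{d''}\in\Q(q)z^{r}+\Q(q)z^{r-2}+\dots+\Q(q)z^{-r}.
\end{equation}
In particular we may specialize $z$ to any power of $q$.

\subsection{A composition formula}
Let $r=r_1+r_3$. A \emph{colouring} is a word $\kappa$ of length $n$ with $2r_1$ letters $1$, $n-2r$ letters $2$ and $2r_3$ letters $3$. We identify it with the shortest permutation which carries the weakly increasing word to $\kappa$, so that $\ell(\kappa)$ counts its inversions. Call $\kappa$ \emph{$k$-paired} if $\kappa_{2i-1}=\kappa_{2i}$ for $i\leq k$ and $\kappa_i=2$ for $i>2k$.

For $h\in\Hy_n$ write $hH_{\kappa'}=\sum_\kappa H_\kappa h_{\kappa,\kappa'}$ with $h_{\kappa,\kappa'}\in\Hy_{2r_1}\otimes\Hy_{n-2r}\otimes\Hy_{2r_3}$, and set
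\begin{equation}\label{eq:delta}
\sum h_{(1)}\otimes h_{(2)}\otimes h_{(3)}=\sum_{\kappa\ k\text{-paired}}\ \sum_{\kappa'\ l\text{-paired}}h_{\kappa,\kappa'}.
\end{equation}
For $h\in\Hy_{2r}$, let $\theta_h(x)$ be the scalar $\ve^rh\,\iota^r(1)$, which is a polynomial in the weights.

\begin{lemma}\label{lem:comp}
Cut $I$ into intervals $I_3<I_2<I_1$. The matrix block of $\ve^kh\iota^l$ from $\V_{I_2}^{\otimes(n-2l)}$ to $\V_{I_2}^{\otimes(n-2k)}$ is
\[
\sum_{r_1,r_3}\sum\theta_{h_{(1)}}(x_{I_1})\,\theta_{h_{(3)}}(x_{I_3})\ \ve^{k'}h_{(2)}\iota^{l'},
\]
where the last operator is formed on $\V_{I_2}$.
\end{lemma}
\begin{proof}
The element $H_\kappa$ acts on $\V_{I_1}^{\otimes2r_1}\otimes\V_{I_2}^{\otimes(n-2r)}\otimes\V_{I_3}^{\otimes2r_3}$ by permuting the factors. For $w\in\V_{I_2}^{\otimes(n-2l)}$, the vector $\iota^l(w)$ is thus the sum of $H_{\kappa'}(\iota^{r_1}(1)\otimes\iota^{l'}(w)\otimes\iota^{r_3}(1))$ over all $l$-paired $\kappa'$. Similarly $\ve^k$, followed by the projection to $\V_{I_2}^{\otimes(n-2k)}$, picks out the $k$-paired colourings.
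\end{proof}

\section{A geometric realization of the dual canonical basis}\label{sec:geo}

\subsection{Lefschetz complexes}
We use mixed $\ell$-adic complexes over a sufficiently large finite field of characteristic $p\equiv1\pmod4$. Identities between functions are understood over every finite extension $\F=\F_Q$ of this field, with
\[
q=-Q^{-1/2}.
\]
The operation $\langle1\rangle=[1](\frac12)$ then multiplies the trace function $t_{\mathcal K}$ of a complex $\mathcal K$ by $q$. Let $\chi$ be the quadratic character of $\F^\times$, with $\chi(0)=0$. Note that $\chi(-1)=1$.

We shall use the following results of \cite[\S4.2, \S5]{BBD82} and \cite[\S1]{La87}.
\begin{itemize}
\item Trace functions determine classes in the Grothendieck group.
\item Purity is preserved by smooth pullback and proper direct image. A pure complex is geometrically a direct sum of shifted simple perverse sheaves.
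\item The relative hard Lefschetz theorem holds for projective direct images of pure perverse sheaves.
\item Up to shift, the Fourier--Deligne transform preserves pure perverse sheaves.
\item Up to shift, pullback along a smooth surjection with connected fibres takes distinct simple perverse sheaves to distinct simple perverse sheaves.
\end{itemize}

Call a complex \emph{Lefschetz} if it is pure of weight $0$ and its trace function has the form $q^a\sum_i[a_i]\,t_{\mathcal P_i}$, where $a\in\Z$, $a_i\geq1$, and the $\mathcal P_i$ are perverse and pure of weight $0$. Since $\cU$ is closed under multiplication, the results above show that this property is preserved by exterior products, smooth pullbacks of constant relative dimension, projective direct images, Fourier transforms, and descent along torsors under connected groups.

\begin{lemma}\label{lem:extract}
Let $\mathcal S_i$ be perverse sheaves, pure of weight $0$, which are geometrically simple and pairwise geometrically non-isomorphic. Suppose that $\sum_if_i(q)t_{\mathcal S_i}$, with $f_i\in\Q(q)$, is the trace function of a Lefschetz complex. Then every $f_i$ lies in $q^{\Z}\,\cU$.
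\end{lemma}
\begin{proof}
After clearing denominators we have an identity in the Grothendieck group. Map this group to the free $\Z[q,q^{-1}]$-module on the geometric simple perverse sheaves, by sending a simple object of weight $w$ to $(-q)^{-w}$ times the sum of its geometric constituents. This map turns $\langle1\rangle$ into $q$. Now compare the coefficients of $\mathcal S_i$.
\end{proof}

\subsection{The standard basis}
A \emph{split space of rank $k$} is a vector space with a decomposition $A=A^+\oplus A^-$, where $\dim A^\pm=k$. We recall a case of Gabriel's theorem for quivers of type $D$ (cf. \cite{MWZ99}). A split space with a flag, complete or not, is a direct sum of pieces of two kinds: lines contained in $A^+$ or $A^-$, and planes on which $A^+$, $A^-$ and the flag cut out three distinct lines. We note two consequences.
\begin{itemize}
\item[(a)] If there is a line summand, rescaling it gives a cocharacter $\tau$ with $\det\tau(t)=t$ which preserves $A^\pm$ and the flag.
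\item[(b)] If there is none, every member of the flag meets $A^+$ and $A^-$ in equal dimensions.
\end{itemize}

Let $G=GL_n$, with upper triangular Borel subgroup $B$. Let $X_k$ be the variety of triples $(A,A',\phi)$, where $A,A'\subset\F^n$ are split subspaces of rank $k$ and $\phi:\F^n/A'\to\F^n/A$ is an isomorphism. It is homogeneous under $G\times G$. A function or complex on $X_k$ is \emph{twisted} if it transforms under $(b,b')\in B\times B$ by $\chi(\det b\det b')$.

A twisted function or complex may be evaluated on any two $n$-dimensional spaces which carry such a triple, complete flags and volume forms. One chooses bases of volume $1$ adapted to the flags. Let $T_i$ be the operator which sums over the flags differing from the first flag exactly in dimension $i$, the volume form being fixed. We let $H_i$ act on the left by $Q^{-1/2}T_i=-qT_i$, and on the right by the same operator for the second flag.

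For $d\in I_{k,n}$ we define $x_d\in X_k$ in terms of the standard basis $\mathsf e_i$ of $\F^n$. A top edge $\{i<j\}$ contributes $\mathsf e_j$ to $A^+$ and $\mathsf e_i+\mathsf e_j$ to $A^-$. The bottom edges define $A'$ in the same way, and the vertical edges define $\phi$. Let $O_d$ be the $B\times B$-orbit of $x_d$.

By the Bruhat decomposition and the classification above, every point of $X_k$ is a direct sum of pieces given by edges, and of lines in $A^\pm$ or $A'^\pm$. Its stabilizer is the unit group of an algebra. It is therefore connected, with a maximal torus which rescales the pieces. The character $\det b\det b'$ is a square on this torus exactly when there are no lines. Thus the $O_d$ are the only orbits which support twisted functions or sheaves. Let $f_d$ be the twisted function supported on $O_d$ with $f_d(x_d)=1$, and let $\mathcal L_d$ be the corresponding local system of rank one.

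\begin{lemma}\label{lem:bimod}
The assignment $H_d\mapsto(-q)^{\ell(d)}f_d$ is compatible with both actions of $\Hy_n$. Moreover $\dim O_d=\dim O_{e_{(k)}}+\ell(d)$.
\end{lemma}
\begin{proof}
We consider the top row; the bottom row is symmetric. Order the vertices by $1<\dots<n<1'<\dots<n'$, and let $p(i)$ be the partner of $i$ in $d$. Consider the projective line of flags which agree with the standard flag outside dimension $i$.

Suppose that $p(i)=i+1$. Then $f_d$ restricts to this line as $\chi$ on $\F^\times$, extended by zero. So $T_if_d=-f_d$.

Suppose that $p(i)\neq i+1$ and $p(i)<p(i+1)$. We define a morphism $\nu$ from the piece containing $\mathsf e_{i+1}$ to the piece containing $\mathsf e_i$.
\begin{itemize}
\item If $i$ is on a horizontal edge and $i+1$ on a vertical one, put $\nu(\mathsf e_{i+1})=\mathsf e_i$.
\item If both edges are horizontal and $p(i)<i<p(i+1)$, put $\nu(\mathsf e_{i+1})=\mathsf e_{p(i)}+\mathsf e_i$.
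\item Otherwise put $\nu(\mathsf e_{i+1})=\mathsf e_i$ and $\nu(\mathsf e_{p(i+1)})=\mathsf e_{p(i)}$.
\end{itemize}
In each case $\nu$ kills the other basis vectors. The group $\{1+t\nu\}\subset B\times B$ fixes $x_d$ and is transitive on the non-standard flags of the line. Since $s_ix_d=x_{s_id}$, the line consists of a point in $O_d$ and an affine line in $O_{s_id}$. Hence $T_if_d=f_{s_id}$ and $\dim O_{s_id}=\dim O_d+1$.

Suppose that no simple reflection on either row lowers $\dim O_d$. Then the horizontal edges come first in each row, and the vertical edges do not cross. If $k>0$, then $p(1)=2$, since otherwise $s_{p(1)-1}$ would lower the dimension. Continuing in this way we find $d=e_{(k)}$. This proves the dimension formula.

The rules above, together with the quadratic relation, are polynomial in $Q$. So they define an $\Hy_n$-bimodule with basis $\{f_d\}$, in which $f_{e_{(k)}}$ satisfies \eqref{eq:rel}. Lemma \ref{lem:pres} gives a bimodule map from $\B^k$ with $e_{(k)}\mapsto f_{e_{(k)}}$. Along a minimal expression of $d$ the dimension rises at every step, so $H_d$ is sent to $(-q)^{\ell(d)}f_d$.
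\end{proof}

From now on we regard elements of $\B^k$ as twisted functions on $X_k$.

\subsection{Intersection cohomology}
Let $\cI_d$ be the intersection cohomology complex of $\mathcal L_d$, normalized so that its restriction to $O_d$ is $\mathcal L_d\langle\ell(d)\rangle$. It is Lefschetz.

\begin{proposition}\label{prop:IC}
The trace function of $\cI_d$ is $b_d$. Moreover $C_d^*=H_d+\sum_{d'\neq d}P_{d',d}(-q)H_{d'}$ with $P_{d',d}\in q\N[q]$.
\end{proposition}
\begin{proof}
No orbit in the boundary of $O_{e_{(k)}}$ supports a twisted sheaf, so $\cI_{e_{(k)}}$ is an extension by zero. Integration along the projective lines of Lemma \ref{lem:bimod}, followed by $\langle1\rangle$, is a functor which lifts $b_{s_i}=q(T_i+1)$. It preserves purity and commutes with Verdier duality. Apply these functors to $\cI_{e_{(k)}}$ along a minimal expression of $d$. The result $\mathcal K$ has a bar-invariant trace function. Geometrically it is the sum of $\cI_d$ and of shifts of complexes $\cI_{d'}$ with $\ell(d')<\ell(d)$, with symmetric graded multiplicities.

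On each of these projective lines, a twisted sheaf is either constant on an affine line, or a multiple of the Kummer sheaf on $\mathbb G_m$ extended by zero. In the second case it has no cohomology. By induction, $\mathcal K\langle-\ell(d)\rangle$ has no odd stalk cohomology, and Frobenius has the single eigenvalue $Q^i$ in degree $2i$ at each $x_{d'}$. The same then holds for $\cI_d\langle-\ell(d)\rangle$.

All these trace functions are therefore given by Poincar\'e polynomials of stalks. By induction on $\ell(d)$, the trace function of $\cI_d$ is bar-invariant. It equals $\sum_{d'}(-1)^{\ell(d')}P_{d',d}(q)H_{d'}$, where
\[
P_{d',d}(q)=\sum_i\dim\mathcal H^{2i}_{x_{d'}}\big(\cI_d\langle-\ell(d)\rangle\big)\,q^{\ell(d)-\ell(d')-2i}.
\]
The support condition gives $P_{d',d}\in q\N[q]$ for $d'\neq d$. The uniqueness of $C_d^*$ finishes the proof.
\end{proof}

\section{A multiplication formula}\label{sec:mult}

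\subsection{Systems of four subspaces}
A \emph{system} is a vector space $V$ with two split subspaces $A_1,A_2$. We view it as a representation of the quiver with four sources $A_1^\pm,A_2^\pm$ and one sink $V$. If $A_1\cap A_2=0$, this representation is projective, and we call the system \emph{projective}. A \emph{framing} consists of complete flags and volume forms on $V/A_1$ and $V/A_2$.

Let $V$ be a framed system, and choose a volume form on $V$. For $A=A_1$ or $A_2$ we get a volume form $\omega_A$ on $A$, and we define a function $c_A$ on the flag variety $\Fl(V)$. Suppose that $F$ begins with the flag of an ordered basis $a_1^++a_1^-,\,a_1^+,\,a_2^++a_2^-,\,a_2^+,\dots$ of $A$, where $a_i^\pm\in A^\pm$, and continues with the given flag of $V/A$. Then we put
\begin{equation}\label{eq:cup}
c_A(F)=\chi\big(a_1^+\wedge a_1^-\wedge a_2^+\wedge a_2^-\wedge\cdots/\omega_A\big).
\end{equation}
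For all other flags $c_A(F)=0$. In these terms the function $e_{(k)}$ on $X_k$ is $c_Ac_{A'}$, where the flags and volume forms on the two quotients are matched by $\phi$. For $h\in\Hy_{\dim V}$ put
\[
[h](V)=\sum_{F\in\Fl(V)}c_{A_1}(F)\,(hc_{A_2})(F).
\]
This does not depend on the volume form of $V$.

Let $\Conf_r$ be the variety of monic squarefree polynomials $D(t)$ of degree $r$ with $D(0)D(1)\neq0$. A class function on $\Sy_r$ is evaluated at $D$ through the action of Frobenius on the roots of $D$. Put $K=\F[t]/(D)$, and let $R_D$ be the system $K^2$ with
\[
A_1^+=K(1,0),\quad A_1^-=K(0,1),\quad A_2^+=K(1,1),\quad A_2^-=K(1,t).
\]
Here $A_1=A_2=R_D$, so no framing is needed. The endomorphism algebra of $R_D$ is $K$. For coprime $D,D'$ we have $\Hom(R_D,R_{D'})=0$, and then $\Ext^1(R_D,R_{D'})=0$ by the Euler form.

Let $V'$ be a framed projective system of dimension $n-2r$ and ranks $k',l'$. Then $\Hom(R_D,V')=0$. By the Euler form, $\Ext^1(R_D,V')$ is a free $K$-module of rank $2J$, where
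\[
J=n-k-l.
\]
For $v\in\Ext^1(R_D,V')$ let $V_v$ be the corresponding extension. It is a framed system, since $V_v/A_i=V'/A_i'$.

The following lemma is the geometric counterpart of Lemma \ref{lem:comp}.

\begin{lemma}\label{lem:res}
Let $h\in\Hy_n$ and $D_1D_3\in\Conf_r$, with $\deg D_i=r_i$. In the notation of \eqref{eq:delta},
\[
\sum_{v\in\Ext^1(R_{D_3},V')}[h](R_{D_1}\oplus V_v)=\sum[h_{(1)}](R_{D_1})\,[h_{(2)}](V')\,[h_{(3)}](R_{D_3}).
\]
\end{lemma}
\begin{proof}
Let $V=R_{D_1}\oplus V'\oplus R_{D_3}$, and let $U$ be the unipotent radical of the stabilizer of $R_{D_1}\subset R_{D_1}\oplus V'\subset V$. For $u_1,u_2\in U$, the subsystem $R_{D_1}$ splits off from $(V,u_1A_1,u_2A_2)$. So this system is $R_{D_1}\oplus V_v$, and $v$ is uniformly distributed as $(u_1,u_2)$ varies. The left hand side is therefore
\begin{equation}\label{eq:av}
Q^{2Jr_3}\sum_F\bar c_{A_1}(F)\,(h\bar c_{A_2})(F),
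\end{equation}
where $\bar c$ denotes the average of $c$ over $U$.

A $U$-orbit in $\Fl(V)$ is determined by the three induced flags and by a colouring $\kappa$, which records the graded piece in which each step is taken. It has $Q^{\ell(\kappa)}$ points. For a function $f$ of three flags, let $H_\kappa\otimes f$ be the function equal to $Q^{-\ell(\kappa)/2}f$ on flags of colouring $\kappa$, and to zero elsewhere. This identifies the $U$-invariant functions, isometrically, with the module induced from $\Hy_{2r_1}\otimes\Hy_{n-2r}\otimes\Hy_{2r_3}$.

We now sum $c_{A_2}$ over an orbit. A flag in its support is given by complete flags of $A_2^+$ and $A_2^-$, together with an isomorphism between their $i$-th graded lines for each $i$. Let $\kappa^+,\kappa^-$ be the colourings of these two flags.

If $\kappa_i^+\neq\kappa_i^-$, rescaling the $i$-th isomorphism by $t$ changes neither $\kappa$ nor the three induced flags, and multiplies $c_{A_2}$ by $\chi(t)$. So these terms cancel. If $\kappa^+=\kappa^-$ has $a$ inversions, then $\kappa$ is $l$-paired and $\ell(\kappa)=4a+2r_3(n-2l)$. The sum over the orbit is $Q^{2a}$ times the product $c\otimes c\otimes c$ of the functions \eqref{eq:cup} of the graded pieces. Hence
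\[
\bar c_{A_2}=Q^{-r_3(n-2l)}\sum_{\kappa\ l\text{-paired}}H_\kappa\otimes(c\otimes c\otimes c).
\]
The same holds for $A_1$ and $k$. On substituting in \eqref{eq:av}, the powers of $Q$ cancel.
\end{proof}

\subsection{Closed loops}
Let $A$ be a split space of rank $r$ with a volume form. For an $r$-dimensional subspace $L\subset A$, define $\eta_A(L)$ by the right hand side of \eqref{eq:cup} if $L$ has a basis $\{a_i^++a_i^-\}$ with $\{a_i^\pm\}$ bases of $A^\pm$. Otherwise put $\eta_A(L)=0$. For $D\in\Conf_r$ set
\[
E(D)=Q^{-\binom r2}\sum_{L\subset R_D}\eta_{A_1}(L)\,\eta_{A_2}(L).
\]
Let $\varphi^\lambda$ denote the irreducible characters of $\Sy_r$.

\begin{lemma}\label{lem:E}
$(1)$ We have $E(D'D'')=E(D')E(D'')$, and $E(D)\neq0$ if $\deg D=1$.

$(2)$ Up to a power of $q$, the functions $E\varphi^\lambda$ are the trace functions of perverse sheaves on $\Conf_r$ which satisfy the hypotheses of Lemma \ref{lem:extract}.
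\end{lemma}
\begin{proof}
(1) Let $r',r''$ be the degrees of $D',D''$. As in Lemma \ref{lem:res}, we may replace each $\eta_{A_i}$ by its average over $\Hom(R_{D''},R_{D'})$. This average depends only on $L'=L\cap R_{D'}$ and on the image $L''$ of $L$ in $R_{D''}$. If $\dim L'\neq r'$, there is a line summand, and the average vanishes by (a). Otherwise $\eta(L)=\eta(L')\eta(L'')$, and there are $Q^{r'r''}$ subspaces $L$ over $(L',L'')$. This proves multiplicativity.

In degree one we find
\[
E(t-a)=\chi(a-1)\sum_{x\in\F}\chi\big(x(x-1)(x-a)\big).
\]
The elliptic curve $y^2=x(x-1)(x-a)$ has order divisible by $4$, and $Q\equiv1\pmod4$. So this sum is $\equiv2\pmod4$.

(2) A subspace $L$ with $\eta_A(L)=0$ gives a line summand. Hence $\eta$ is the trace function of a local system whose extension by zero is its intermediate extension, and so is pure.

Let $\mathcal R$ be the stack of $2r$-dimensional spaces with two splittings of rank $r$. Its Grassmann bundle is the quotient of the variety of pairs of splittings of $\F^{2r}$ by the stabilizer of $L$. On it $\eta_{A_1}\eta_{A_2}$ comes from an exterior product, so it is pure of weight $0$. Near $R_D$, the stack $\mathcal R$ is the stack of $r\times r$ matrices up to conjugation. Companion matrices are transversal to the conjugacy classes, so $\Conf_r\to\mathcal R$ is smooth. Therefore $E$ is the trace function of a complex $\mathcal E_r$ which is pure of weight $0$.

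The constituents of a pure complex cannot cancel in the Grothendieck group. So $\mathcal E_1$ is a shifted quadratic twist of the first cohomology of the Legendre family, which is a geometrically irreducible local system. By (1), the pullback of $\mathcal E_r$ to the space of ordered roots has the trace function of $\mathcal E_1^{\boxtimes r}$. Thus $\mathcal E_r$ is a shifted local system which stays geometrically irreducible on this connected $\Sy_r$-cover. By Clifford theory, its tensor products with the irreducible representations of $\Sy_r$ are geometrically irreducible and pairwise distinct.
\end{proof}

For $w\in\Sy_r$, let $p_w$ be the power sum symmetric function of the cycle type of $w$.

\begin{lemma}\label{lem:loop}
For $h\in\Hy_{2r}$ there is a class function $\varphi_h:\Sy_r\to\Q(q)$ such that
\[
[h](R_D)=E(D)\varphi_h(D),\qquad \theta_h=\frac1{r!}\sum_{w\in\Sy_r}\sgn(w)\varphi_h(w)p_w.
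\]
\end{lemma}
\begin{proof}
Both $[h]$ and $\theta_h$ depend only on the class of $h$ in $\mathfrak K_r$. For $[h]$ this follows from Lemma \ref{lem:bimod}. For $\theta_h$ with special weights it holds because $e_{(r)}$ acts as $\iota^r\ve^r$. Other weights are obtained by rescaling the $v_i$, which commutes with the Hecke algebra.

As a function of a complete flag, $\eta_A(F_r)$ is the sum of the standard functions of the matchings between $\{1,\dots,r\}$ and $\{r+1,\dots,2r\}$. By Lemma \ref{lem:bimod} it equals $h_\eta c_A$ for a fixed $h_\eta\in\Hy_{2r}$, and $(H_i+q^{-1})h_\eta e_{(r)}=0$ for $i\neq r$. Let $\zeta_r$ be the product of the reverse of $h_\eta$ with $h_\eta$, rescaled so that $[\zeta_r](R_D)=E(D)$.

The tensor $h_\eta\iota^r(1)$ is $q$-antisymmetric in its first $r$ factors and in its last $r$ factors. No label occurs in it more than twice, so $\theta_{\zeta_r}$ contains only squarefree monomials. Their coefficients are equal, as the action depends only on the relative order of the labels.

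Apply Lemmas \ref{lem:comp} and \ref{lem:res} repeatedly, with empty middle part. If $D$ has roots $a_1,\dots,a_r\in\F$, they show that $[h](R_D)$ is $\prod_iE(t-a_i)$ times the coefficient of $x_1\cdots x_r$ in $\theta_h$. By Lemma \ref{lem:E}(1) this coefficient is $1$ for $h=\zeta_r$. So $\theta_{\zeta_r}$ is the elementary symmetric function $\mathbf e_r$.

For a partition $\lambda$ of $r$, put $\zeta_\lambda=\zeta_{\lambda_1}\otimes\zeta_{\lambda_2}\otimes\cdots$. Then $\theta_{\zeta_\lambda}=\mathbf e_\lambda$. By Lemma \ref{lem:pres}(2), the $\zeta_\lambda$ form a basis of $\mathfrak K_r$.

It remains to compute $[\zeta_\lambda]$. The $2a$-dimensional subspaces of $R_D$ which meet all four subspaces in dimension $a$ are the spaces $\mathfrak a\oplus\mathfrak a$, for ideals $\mathfrak a\subset K$ of dimension $a$. Hence $[h'\otimes h''](R_D)=\sum_{D=D'D''}[h'](R_{D'})[h''](R_{D''})$, summed over factorizations of the appropriate degrees. It follows that $[\zeta_\lambda](R_D)$ is $E(D)$ times the permutation character of $\Sy_r/\Sy_\lambda$. Multiplied by $\sgn$, this character has Frobenius characteristic $\mathbf e_\lambda$, as required.
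\end{proof}

\subsection{The formula}\label{ss:formula}
Fix $0\leq r\leq\min(k,l)$ such that $j=k+l-r$ is at most $n/2$. Let $Y=[(X_k\times X_l)/G]$, where $G$ acts on the two middle spaces. A point of $Y$ is an $n$-dimensional system $V$ of ranks $k,l$, together with split subspaces $A,A'\subset\F^n$ and isomorphisms $V/A_1\cong\F^n/A$ and $V/A_2\cong\F^n/A'$.

For $f\in\B^k$ and $f'\in\B^l$, let $f*f'$ be the function on $Y$ obtained by summing the product of the values of $f$ and $f'$ over $\Fl(V)$. The two twists in the middle cancel. We have $fh*f'=f*hf'$ for $h\in\Hy_n$.

Let $M$ be the variety of points $(\tilde A,\tilde A',\phi)\in X_j$ together with subspaces $A^\pm\subset\tilde A^\pm$ of dimension $k$ and $A'^\pm\subset\tilde A'^\pm$ of dimension $l$. The map $M\to X_j$ is projective. To $\mu\in M$ we attach the projective system
\[
V'_\mu=(\F^n/A)\times_{\F^n/\tilde A}(\F^n/A'),\qquad A_1'=\tilde A'/A',\qquad A_2'=\tilde A/A.
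\]
It has dimension $n-2r$ and ranks $k',l'$. Also $V'_\mu/A_1'=\F^n/A$ and $V'_\mu/A_2'=\F^n/A'$.

Let $N$ be the vector bundle on $M\times\Conf_r$ with fibre $\Ext^1(R_D,V'_\mu)$. The extensions $V_v$ define a $K^\times$-invariant morphism $N\to Y$. Let $g$ be the pullback of $f*f'$ to $N$.

\begin{lemma}\label{lem:G}
If $f=b_d$ and $f'=b_{d'}$, then $g$ is the trace function of a $K^\times$-equivariant Lefschetz complex $\cG$ on $N$. Its stalk at $v$ is the cohomology of $\Fl(V_v)$ with coefficients in $\cI_d\boxtimes\cI_{d'}$.
\end{lemma}
\begin{proof}
The complex $\cI_d\boxtimes\cI_{d'}$ descends to the flag bundle $[(X_k\times X_l)/B]$ of $Y$. So it suffices to show that $N\to Y$ is smooth.

Let $\tilde Y$ classify the points of $Y$ together with a projective subsystem $V'$ of dimension $n-2r$ and ranks $k',l'$ whose quotient $R$ lies in $\mathcal R$. The obstruction to deforming this subrepresentation lies in $\Ext^1(V',R)=0$, so $\tilde Y\to Y$ is smooth. The map $N\to\tilde Y$ is a base change of $(\mu,D)\mapsto(V'_\mu,R_D)$, where $V'_\mu$ is taken together with $A$, $A'$ and its two quotient maps. These data determine $\mu$ up to the choice of lifts of the splittings of $\tilde A/A$ and $\tilde A'/A'$, and the lifts form an affine space. Finally, $\Conf_r\to\mathcal R$ is smooth.
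\end{proof}

A fibre of $N$ is a direct sum of spaces $N_y$, where $y$ runs over the irreducible factors of $D$. Write $|y|=\deg y$. Let $\Sigma_y$ denote summation over $N_y$, and let $\delta_y$ denote evaluation at $0\in N_y$. We define a function on $X_j\times\Conf_r$ by
\begin{equation}\label{eq:Omega}
\Omega(x,D)=\sum_{\mu\mapsto x}\ \prod_{y\mid D}\frac{z^{|y|}\Sigma_y-z^{-|y|}\delta_y}{q^{|y|}-q^{-|y|}}\ g.
\end{equation}

\begin{proposition}\label{prop:formula}
There are elements $\Omega_\lambda\in\B^j[z,z^{-1}]$ such that
\[
\Omega(x,D)=q^{4k'l'}\sum_{\lambda\vdash r}\Omega_\lambda(x)\,E(D)\varphi^\lambda(D).
\]
The element $\Omega_{(1^r)}$ attached to the sign character is the $\B^j$-component of the product $ff'\in\B_n(q,z)$.
\end{proposition}
\begin{proof}
The construction is $G\times G$-equivariant, so it commutes with the outer actions of $\Hy_n$. We may therefore take $f=e_{(k)}$ and $f'=he_{(l)}$. Then $g(\mu,D,v)=c(\mu)[h](V_v)$, where $c(\mu)=c_Ac_{A'}$ is evaluated on the standard flags, which also provide the flags of the framing. We claim that for $h'\in\Hy_{n-2r}$
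\begin{equation}\label{eq:top}
\sum_{\mu\mapsto x}c(\mu)\,[h'](V'_\mu)=q^{4k'l'}\pi_r(h')(x).
\end{equation}

Let $h'=H_w$. If $w$ is not transversal, both sides vanish, the left one because $A_1'\cap A_2'=0$. If $w$ is transversal, the factors $h_1,h_2$ in \eqref{eq:transv} act on the framing, that is, as the outer operators $h_1^{+k}$ and $h_2^{+l}$. So we may assume $w=\beta$. Two flags through $A_1'$ and $A_2'$ are in relative position $\beta$ exactly when both pass through $A_1'\oplus A_2'$ and they induce the same flags on $A_1'$, on $A_2'$ and on $V'/(A_1'\oplus A_2')$. Such flags are determined by the framing. Also $c(\mu)\neq0$ forces $A$ and $A'$ to be members of the standard flags. Hence at most one term survives, and the sum is $Q^{-\ell(\beta)/2}c_{\tilde A}c_{\tilde A'}=q^{4k'l'}e_{(j)}(x)$. By Lemma \ref{lem:normal}(2) this proves \eqref{eq:top}.

Put $\alpha_s^\pm=\pm z^{\pm s}/(q^s-q^{-s})$ and $\alpha^\pm(D)=\prod_{y\mid D}\alpha^\pm_{|y|}$. Expand the product in \eqref{eq:Omega}, and let $D_3$ collect the factors at which $\Sigma_y$ is chosen. Lemmas \ref{lem:res}--\ref{lem:loop} and \eqref{eq:top} give
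\[
\Omega(x,D)=q^{4k'l'}E(D)\sum_{D=D_1D_3}\sum(\alpha^-\varphi_{h_{(1)}})(D_1)\,(\alpha^+\varphi_{h_{(3)}})(D_3)\ \pi_r(h_{(2)})(x).
\]
For fixed $r_1,r_3$, the sum over factorizations is a class function induced from $\Sy_{r_1}\times\Sy_{r_3}$. This gives the elements $\Omega_\lambda$. By Frobenius reciprocity and Lemma \ref{lem:loop},
\begin{equation}\label{eq:sgn}
\Omega_{(1^r)}=\sum_{r_1+r_3=r}\sum\theta_{h_{(1)}}\big|_{p_s=\alpha_s^-}\ \theta_{h_{(3)}}\big|_{p_s=\alpha_s^+}\ \pi_r(h_{(2)}).
\end{equation}

On the other hand, take special weights in Lemma \ref{lem:comp}. Let $I_3,I_2,I_1$ have ends $(z_0,z_1)$, $(z_1,z_2)$, $(z_2,z_3)$, with $|I_2|\geq n$. For an element of $\bigoplus_i\B^i$ acting on $\V_I^{\otimes n}$, the matrix block on $\V_{I_2}^{\otimes n}$ is its action on $\V_{I_2}^{\otimes n}$. Hence
\[
P_0(h;z_0,z_3)=\sum_{r_1,r_3}\sum\theta_{h_{(1)}}(x_{I_1})\,\theta_{h_{(3)}}(x_{I_3})\,P_{r_1+r_3}(h_{(2)};z_1,z_2).
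\]
By \eqref{eq:power} and Zariski density, this is an identity of polynomials in $z_0,\dots,z_3$. Put $(z_0,z_1,z_2,z_3)=(z,0,0,z^{-1})$. The left side becomes $e_{(k)}he_{(l)}$, and the $\B^j$-component of the right side becomes \eqref{eq:sgn}.
\end{proof}

The following criterion is what we shall use.

\begin{lemma}\label{lem:crit}
Let $f=b_d$, $f'=b_{d'}$, $z=q^m$ and $\epsilon=\pm1$. Suppose that, up to a power of $q$, either $\epsilon\,\Omega$ or $\epsilon\sgn\cdot\,\Omega$ is the trace function of a Lefschetz complex. Then $\epsilon\,\gamma_{d,d'}^{d''}(q,q^m)\in\cU$ for all $d''\in I_{j,n}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:IC} and Lemma \ref{lem:E}(2), Lemma \ref{lem:extract} applies to the functions $b_{d''}\boxtimes E\varphi^\lambda$. Proposition \ref{prop:formula} then gives $\epsilon\gamma_{d,d'}^{d''}(q,q^m)\in q^\Z\,\cU$. A bar-invariant element of $q^\Z\,\cU$ lies in $\cU$.
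\end{proof}

\section{Positivity in type AII}\label{sec:AII}

\begin{theorem}\label{thm:neg}
Let $d\in I_{k,n}$, $d'\in I_{l,n}$ and $d''\in I_{k+l-r,n}$. For every integer $m\leq0$ we have $(-1)^r\gamma_{d,d'}^{d''}(q,q^m)\in\cU$.
\end{theorem}
\begin{proof}
Put $a=-m$, and pull $\cG$ back to $N\oplus K^a$. The group $K^\times$ acts freely on the open set of vectors with a nonzero component at every root of $D$. The quotient is projective over $M\times\Conf_r$: after ordering the roots, it is a product of $r$ projective bundles. Descend $\cG$ to this quotient and take the direct image on $X_j\times\Conf_r$. We obtain a Lefschetz complex $\mathcal K$ with
\[
t_{\mathcal K}(x,D)=\sum_{\mu\mapsto x}\ \prod_{y\mid D}\frac{Q^{a|y|}\Sigma_y-\delta_y}{Q^{|y|}-1}\ g.
\]
At $z=q^{-a}$, the factor indexed by $y$ in \eqref{eq:Omega} is $-q^{(a-1)|y|}$ times the factor displayed here. Hence $(-1)^r\sgn\cdot\,\Omega=q^{(a-1)r}t_{\mathcal K}$, and Lemma \ref{lem:crit} applies.
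\end{proof}

The algebra in the $\imath$Schur duality of type AII \cite[Theorem 5.4]{CS24} is $\B_n(-q^{-1},q^m)$ with $m$ even and positive.

\begin{theorem}\label{thm:AII}
Let $n\geq2$ and $m\geq0$. In $\B_n(-q^{-1},q^m)$ we have
\[
C_d^*\in H_d+\sum_{d'\neq d}q^{-1}\N[q^{-1}]\,H_{d'},\qquad C_d^*C_{d'}^*\in\sum_{d''}\cU\,C_{d''}^*.
\]
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{prop:IC}. For the second, consider the ring automorphism of $\B_n(q,z)$ which changes the signs of $q$, $z$ and all $H_i$, and fixes $e$. It fixes each $e_{(k)}$ and commutes with the bar involution, so it interchanges $C_d^*$ and $b_d$. The structure constants of $\{C_d^*\}$ are therefore $\gamma_{d,d'}^{d''}(-q,-z)$. By \eqref{eq:parity} and bar invariance, they specialize to
\[
\gamma_{d,d'}^{d''}(q^{-1},-q^m)=(-1)^r\gamma_{d,d'}^{d''}(q,q^{-m}),
\]
which lies in $\cU$ by Theorem \ref{thm:neg}.
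\end{proof}

\section{Positivity in type AI}\label{sec:AI}

For positive $m$ the roles of $\Sigma_y$ and $\delta_y$ are exchanged. A Fourier transform on $N$ does this when $m\geq2J$. To reach $m=J$ we need a vanishing property along a subspace of half the dimension.

\subsection{A vanishing lemma}
In this subsection we work over the algebraic closure. Let $\cG$ be as in Lemma \ref{lem:G}, and fix $(\mu,D)$. Write $V'=V'_\mu$. According to the roots of $D$, write $R_D=R_1\oplus\dots\oplus R_r$ and $N_i=\Ext^1(R_i,V')$. Call a system \emph{balanced} if
\[
\dim(A_2^+\cap A_1)=\dim(A_2^-\cap A_1),\qquad \dim(A_1^+\cap A_2)=\dim(A_1^-\cap A_2).
\]

\begin{lemma}\label{lem:van}
Let $S\subset\{1,\dots,r\}$ and $v\in\bigoplus_{i\notin S}N_i$. Suppose that the extension $W$ of $\bigoplus_{i\notin S}R_i$ by $V'$ defined by $v$ is not balanced. Then $R\Gamma_c\big(v+\bigoplus_{i\in S}N_i,\cG\big)=0$.
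\end{lemma}
\begin{proof}
By symmetry we may assume that the first equality fails for $W$. Put $R=\bigoplus_{i\in S}R_i$. The affine space in question parametrizes the extensions of $R$ by $W$, because $\Ext^1(R,W)=\Ext^1(R,V')$. Let $V=W\oplus R$ and $U=\Hom(R,W)\subset GL(V)$. The systems $(V,u_1A_1,u_2A_2)$ define a linear surjection $U\times U\to\Ext^1(R,W)$.

Let $\mathcal A_1,\mathcal A_2$ be the complexes on $\Fl(V)$ given by $\cI_d$ and $\cI_{d'}$. Then $\mathcal A_i$ is equivariant, with twist $\chi\circ\det$, under the automorphisms of $V$ which preserve $A_i^\pm$ and act trivially on $V/A_i$. Let $\bar{\mathcal A}_i$ be its average over $U$ with compact supports. Up to shift and twist, the cohomology to be computed is $R\Gamma(\Fl(V),\bar{\mathcal A}_1\otimes\bar{\mathcal A}_2)$.

Let $U'$ be the unipotent radical of the stabilizer of $A_1\cap W\subset W\subset V$. It is generated by $U$ and $\Hom(W/(A_1\cap W),A_1\cap W)$, so $\bar{\mathcal A}_1$ is $U'$-equivariant. The flag variety has a finite stratification whose strata are fibred into $U'$-orbits, and $\bar{\mathcal A}_1$ is constant along these orbits. So it suffices to prove $R\Gamma_c(O,\bar{\mathcal A}_2)=0$ for each $U'$-orbit $O$.

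The flags in $O$ induce fixed flags on the three graded pieces. Let $F$ be their concatenation. The Borel subgroup which fixes $F$ preserves $O$. The flag induced by $F$ on the split space $A_2\cap W$ contains $A_1\cap A_2\cap W$. By (b) it has a line summand. Let $\tau$ be the cocharacter given by (a). Extend it trivially on $R$ and on a complement of $A_2\cap W$ in $W$ adapted to $F$.

Then $\tau$ fixes $F$, normalizes $U$, preserves $A_2^\pm$ and acts trivially on $V/A_2$. Since $\det\tau(t)=t$, the complex $R\Gamma_c(O,\bar{\mathcal A}_2)$ on a point is $\mathbb G_m$-equivariant with the nontrivial twist $\chi$. So it is zero.
\end{proof}

\begin{lemma}\label{lem:half}
There are subspaces $N_i^0\subset N_i$ of dimension $J$ such that, for every $S$, each nonzero $v\in\bigoplus_{i\notin S}N_i^0$ satisfies the hypothesis of Lemma \ref{lem:van}.
\end{lemma}
\begin{proof}
Choose a complement $Z$ of $A_1'^+\oplus A_2'^+$ in $V'$ which contains $A_1'^-\oplus A_2'^-$. Its dimension is $n-2r-k'-l'=J$. Let $R=\bigoplus_{i\notin S}R_i$. For $u\in\Hom(A_2^+(R),Z)$, let $W$ be the extension obtained from $V'\oplus R$ by replacing $A_2^+(R)$ with the graph of $u$. We claim that $W$ is not balanced if $u\neq0$.

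In $W$ we have $A_2^-\cap A_1=A_2^-(R)$ and $A_2^+\cap A_1\cong u^{-1}(A_1'^-)$. If $W$ is balanced, the image of $u$ therefore lies in $A_1'^-$. Let $\mathrm{pr}:R\to A_2^+(R)$ be the projection along $A_2^-(R)$. Then $A_2$ is the sum of $A_2'$ and the graph of $u\circ\mathrm{pr}$, and $\mathrm{pr}$ is bijective on $A_1^+(R)$. It follows that $A_1^-\cap A_2\cong A_1^-(R)$ and $A_1^+\cap A_2\cong\ker u$. So $u=0$, which proves the claim.

The split extension is balanced. Hence $\Hom(A_2^+(R_i),Z)\to N_i$ is injective, and we take $N_i^0$ to be its image.
\end{proof}

\subsection{The range of positivity}

\begin{theorem}\label{thm:pos}
Let $d\in I_{k,n}$ and $d'\in I_{l,n}$. For every $d''$ and every integer $m\geq n-k-l$ we have $\gamma_{d,d'}^{d''}(q,q^m)\in\cU$.
\end{theorem}
\begin{proof}
Let $d''\in I_{k+l-r,n}$, and use the notation of \S\ref{ss:formula}. Consider the function
\[
\Theta(\mu,D)=\prod_{y\mid D}\frac{Q^{m|y|}\delta_y-\Sigma_y}{Q^{|y|}-1}\ g.
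\]
At $z=q^m$ we have $\Omega=q^{(m-1)r}\sum_{\mu\mapsto x}\Theta$. As $M\to X_j$ is projective, by Lemma \ref{lem:crit} it suffices to show that $\Theta$ is the trace function of a Lefschetz complex on $M\times\Conf_r$.

\emph{Step 1: a family of complexes.} Put $\tilde N=N\oplus K^{\max(0,m-2J)}$, and extend $\cG$ and $g$ by zero to $\tilde N$. Let $\mathbb L\to M\times\Conf_r$ be the bundle of free $K$-submodules $L\subset\tilde N$ of corank $m$. It is smooth with connected fibres. The rank of $L$ is $\max(0,2J-m)$, which is at most $J$ by hypothesis.

For $0\leq s\leq r$, pass to the finite \'etale cover which chooses a factorization $D=D'D''$ with $\deg D''=s$. There $\tilde N=\tilde N'\oplus\tilde N''$ and $L=L'\oplus L''$. Let $\hat\cG$ be the unshifted Fourier transform of $\cG$ along $\tilde N'$. It is a $K^\times$-equivariant Lefschetz complex on $\tilde N'^\vee\oplus\tilde N''$.

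Let $Z_s$ be the variety of triples $(L,\xi,v)$, where $\xi\in L'^\perp$ and $v\in L''$ have nonzero components at all roots of $D'$ and $D''$ respectively. If $Z_s$ is not empty, it is a smooth bundle over an open subset of $\tilde N'^\vee\oplus\tilde N''$, with products of Grassmannians as fibres. Also $Z_s/K^\times$ is projective over $\mathbb L$. Pull $\hat\cG$ back to $Z_s$, descend it to $Z_s/K^\times$, tensor it with the sign local system of $D''$, and take the direct image on $\mathbb L$. We obtain a Lefschetz complex $\mathcal K_s$.

\emph{Step 2: trace functions.} Let $\Lambda_y$ denote summation over $L_y$. By orthogonality of additive characters,
\[
t_{\mathcal K_s}=\sum_{\substack{D=D'D''\\ \deg D''=s}}\sgn(D'')\prod_{y\mid D'}\frac{Q^{m|y|}\Lambda_y-\Sigma_y}{Q^{|y|}-1}\ \prod_{y\mid D''}\frac{\Lambda_y-\delta_y}{Q^{|y|}-1}\ g.
\]
We have $Q^{m|y|}\delta_y-\Sigma_y=(Q^{m|y|}\Lambda_y-\Sigma_y)-Q^{m|y|}(\Lambda_y-\delta_y)$. Therefore, as functions on $\mathbb L$,
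\begin{equation}\label{eq:incl}
\Theta=\sum_{s=0}^r(-Q^m)^s\,t_{\mathcal K_s}.
\end{equation}

\emph{Step 3: vanishing for $s>0$.} We claim that $\mathcal K_s$ has a zero stalk in every geometric fibre of $\mathbb L$. In such a fibre, the bound on the rank allows us to choose $L=\bigoplus_iL_i$ with $L_i\subset N_i^0$. Fix a factorization, given by a partition $\{1,\dots,r\}=S'\sqcup S''$, and a vector $v\in L''$ with nonzero components. Since $s>0$, we have $v\neq0$.

For $T\subset S'$, the complex $R\Gamma_c\big(\bigoplus_{i\in T}L_i^\perp\times\{v\},\hat\cG\big)$ is a shift of
\[
R\Gamma_c\Big(v+\bigoplus_{i\in T}L_i+\bigoplus_{i\in S'\setminus T}\tilde N_i,\ \cG\Big).
\]
This is zero by Lemmas \ref{lem:van} and \ref{lem:half}, applied with $S=S'\setminus T$ over each point of $v+\bigoplus_{i\in T}L_i$. By excision, $\hat\cG$ has no compactly supported cohomology on $\prod_{i\in S'}(L_i^\perp\setminus0)\times\{v\}$. This space is a torus bundle over $\prod_{i\in S'}\mathbb P(L_i^\perp)$. The cohomology on the base vanishes too, since its top nonzero degree would survive in the Leray spectral sequence. As this holds for all $v$ and all factorizations, the stalk of $\mathcal K_s$ at $L$ is zero.

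\emph{Step 4: conclusion.} Call a simple perverse sheaf on $\mathbb L$ \emph{horizontal} if it is a shifted pullback from $M\times\Conf_r$. Such a sheaf has nonzero stalks along an entire fibre. Each constituent of a pure complex is geometrically a direct summand of it, up to shift. By Step 3, $\mathcal K_s$ has no horizontal constituent for $s>0$.

The bundle $\mathbb L$ has sections over the strata of a stratification of $M\times\Conf_r$. Restricting \eqref{eq:incl} to them shows that $\Theta$ comes from the Grothendieck group of $M\times\Conf_r$. So the left side of \eqref{eq:incl} involves only horizontal sheaves. It is therefore the horizontal part of $t_{\mathcal K_0}$. Since $\mathcal K_0$ is Lefschetz, this part is the pullback of the trace function of a Lefschetz complex on $M\times\Conf_r$.
\end{proof}

We can now determine the exact range of positivity.

\begin{theorem}\label{thm:main}
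Let $n\geq2$ and $m\in\Z$. In $\B_n(q,q^m)$ the following hold.

$(1)$ The structure constants of $\{b_d\}$ all lie in $\N[q,q^{-1}]$ if and only if $m\geq n-2$. In this case they lie in $\cU$.

$(2)$ The structure constants of $\{(-1)^kb_d\mid d\in I_{k,n},\ 0\leq k\leq n/2\}$ all lie in $\N[q,q^{-1}]$ if and only if $m\leq0$. In this case they lie in $\cU$.

$(3)$ If $0<m<n-2$, no basis of the form $\{\pm C_d^*\}$ has all its structure constants in $\N[q,q^{-1}]$.
\end{theorem}
\begin{proof}
If $k=0$ or $l=0$, then $r=0$. The structure constants are then independent of $m$, and lie in $\cU$ by Theorem \ref{thm:neg}. Otherwise $n-k-l\leq n-2$. So the conditions in (1) and (2) are sufficient, by Theorems \ref{thm:pos} and \ref{thm:neg}. The condition in (2) is necessary because $(-e)^2=-[m](-e)$.

Let $w$ and $w'$ be the longest permutations of $\{2,\dots,n\}$ and $\{3,\dots,n\}$. Then
\[
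b_w=\Big(q^{n-2}+\sum_{i=1}^{n-2}(-1)^iq^{n-2-i}H_{i+1}\cdots H_3H_2\Big)b_{w'}.
\]
The element $b_{w'}$ commutes with $e$, and $H_ib_{w'}=-q^{-1}b_{w'}$ for $i\geq3$. Hence
\begin{equation}\label{eq:sharp}
e\,b_w\,e=\big(q^{n-2}[m]-q^m[n-2]\big)\,e\,b_{w'}=[m-n+2]\,e\,b_{w'}.
\end{equation}
In a positive basis containing $e$, $b_w$ and $b_{w'}$, both $eb_we$ and $eb_{w'}\neq0$ have nonnegative coordinates. By \eqref{eq:sharp} this forces $m\geq n-2$, which completes (1).

Finally, $e^2=[m]e$, $b_w^2=[n-1]!\,b_w$ and $b_{w'}^2=[n-2]!\,b_{w'}$. If $m>0$, a positive basis of the form $\{\pm C_d^*\}$ must therefore contain $e$, $b_w$ and $b_{w'}$. This proves (3).
\end{proof}

\begin{example}
Let $n=4$ and $d=s_2s_1s_3s_2e_{(1)}$. Then $b_d=b_{s_2}b_{s_1}b_{s_3}b_{s_2}e$, and the defining relations give
\[
e\,b_d=[m-2]\,e+e_{(2)}\qquad\text{in }\B_4(q,q^m).
\]
The coefficient of $e$ has $r=1$. It is nonnegative exactly in the range $m\geq2$ of Theorem \ref{thm:pos}. In $\B_4(-q^{-1},q^m)$ the same product reads $e\,C_d^*=[m+2]\,e+e_{(2)}$.
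\end{example}

\end{document}
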